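\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}

\title[The phase problem for diffraction gratings]{The Phase Problem for Diffraction Gratings: the Specular Intensity Determines a Periodic Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider scalar waves scattered by a doubly periodic lossless layer on a transparent substrate. We prove that the intensity of the specularly reflected wave, known at all frequencies for an open set of incident directions, determines the layer up to a translation and a half-turn about the normal. Both ambiguities occur. If the intensities of the other propagating orders are also known, only the translation remains. The coefficient is an arbitrary bounded real function in the layer, and the measurements use neither a reference object nor superposed incident waves. The missing phases are recovered from interference at the Rayleigh thresholds.
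\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Physical motivation and the model}

A periodic layer splits an incident plane wave into finitely many propagating plane waves, called diffraction orders, and infinitely many evanescent ones. A distant detector records the fraction of the incident power carried by a propagating order, called its efficiency. It sees neither the phases nor the evanescent orders. In specular scatterometry even less is recorded: the structure is inferred from the mirror reflection alone~\cite{NJBS}.

We use the scalar model
\begin{equation}\label{eq:helmholtz}
\Delta u+k^2q(x,y)u=0,\qquad (x,y)\in\R^2\times\R .
\end{equation}
Here $k>0$ is the frequency and $q$ is the square of the refractive index. The function $q$ is real, bounded and periodic in $x$. It equals $1$ above the layer and a positive constant $q_-\neq1$ in the substrate below it. A basic example is a relief grating, for which $q$ takes only the values $1$ and $q_-$.

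\subsection{Inverse problems and main results}

The phase problem for gratings asks whether the efficiencies determine $q$. A translation of the medium changes no efficiency, so uniqueness can hold only up to translations. To our knowledge the question has remained open. We answer it for two sets of data, each given at all frequencies and for an arbitrarily small open set of incident directions.

The first set consists of the specular efficiency alone. This is one real function of three variables, as is the unknown. By reciprocity it does not distinguish $q(x,y)$ from $q(-x,y)$. Theorem~\ref{thm:specular} shows that translations and this half-turn are the only ambiguities. The second set consists of all efficiencies. Theorem~\ref{thm:all} shows that these determine $q$ up to a translation. Neither theorem needs a smoothness, smallness or genericity assumption.

\subsection{Interference at a Rayleigh threshold}

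Our starting point is an idea of Covi, Lassas, Nursultanov, Oksanen, Salo and Schotland~\cite{CLNOSS}. They superpose two incident waves with the relative phases $1,-1,i,-i$ and obtain a product of complex amplitudes from the four intensities. They then identify the medium in a limit where the amplitudes are linear in it.

In our problem there is only one incident wave, but the grating supplies the four phases. Let $\kappa$ be the vertical decay rate of a diffraction order. It vanishes at the Rayleigh threshold, where the order turns from evanescent to propagating. Near a typical point of the threshold the specular amplitude has the form
\[
r=r_0+\kappa r_1+O(\kappa^2).
\]
Here $r_0$ acts as a reference wave, and $\kappa r_1$ is the wave scattered into the grazing order and back. Below the threshold $\kappa=t>0$, and above it $\kappa=-it$. Continuing the two measured intensities analytically to $t<0$ gives $|r|^2$ at $\kappa=at$ for all four values $a\in\{1,-1,i,-i\}$. Polarization then gives $r_1\overline{r_0}$. The exact form of this argument, Lemma~\ref{lem:four}, determines the quotient $r(-\kappa)/r(\kappa)$.

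Applying this at all thresholds, we obtain every principal minor of the normalized reflection matrix, evanescent orders included. We show that these minors determine the matrix up to diagonal conjugation and transposition. Finally, we continue to zero frequency, where the matrix is linear in $q$ to leading order. In this limit the diagonal conjugation becomes a translation and the transposition becomes the half-turn.

\subsection{Related work}

The classical uniqueness theorems for gratings use the complex field on a plane near the structure. We refer to \cite{Kirsch94,Bao94,Ammari} for impenetrable profiles and to \cite{YangZhang} for penetrable media. Bao, Li and Lv~\cite{BLL} studied numerical reconstruction from phaseless data. The closest uniqueness theorem known to us is due to Xu, Hu, Zhang and Zhang~\cite{XHZZ}. They determine a sound-soft profile in the plane from the modulus of the total near field. Those data contain the evanescent orders and the interference with the incident wave, and efficiencies contain neither.

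For bounded scatterers, uniqueness without phase has been obtained from near fields of point sources~\cite{Klibanov}, from known background scatterers~\cite{Novikov,ZhangGuo}, and from superposed plane waves~\cite{XZZ,CLNOSS}; see also~\cite{SchotlandYu}. For the Schr\"odinger equation on the line, the modulus of the reflection coefficient is in general insufficient~\cite{AktosunSacks}.

Several of our tools have earlier sources. The cusp of a cross section at a threshold was found by Wigner~\cite{Wigner}, and Baz'~\cite{Baz} observed that it carries phase information. The relation between the sheets of a multichannel scattering matrix is classical~\cite{Newton,Weidenmuller}. Isozaki, Kurylev and Lassas~\cite{IKL} used analytic continuation to reach evanescent channels in a waveguide, starting from a full complex reflection matrix. Linearization at zero frequency goes back to Lavrentiev; see~\cite{LRS}. The recovery of a matrix from its principal minors is due to Hartfiel and Loewy~\cite{HL,Loewy}. We prove the version that we need, which is close to one of Sapranidis Mantelos~\cite{Mantelos}.

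\subsection{Organization of the paper}

Section~\ref{sec:formulation} defines the data and states the two theorems. In Section~\ref{sec:direct} we continue the scattering matrix around the thresholds and compute it near zero frequency. Section~\ref{sec:specular} treats the specular data, and Section~\ref{sec:all} treats the full set of efficiencies. Two auxiliary lemmas are proved in the appendix.

\section{Formulation of the inverse problems and main results}\label{sec:formulation}

Fix a lattice $\Lambda\subset\R^2$ and let $\Gamma=\{g\in\R^2: g\cdot\Lambda\subset2\pi\mathbb Z\}$. The torus $\T=\R^2/\Lambda$ carries the Lebesgue measure of total mass one. Fix also
\[
q_+=1,\qquad q_->0,\qquad q_-\neq1 .
\]
An \emph{admissible medium} is a real function $q\in L^\infty(\T\times\R)$ that equals $q_\pm$ when $\pm y$ is sufficiently large.

A \emph{channel} is a symbol $c=g^\pm$ with $g\in\Gamma$. The sign $+$ refers to the upper half-space and the sign $-$ to the substrate. For $(E,\alpha)\in\C\times\C^2$ set
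\[
P_{g^\pm}(E,\alpha)=(\alpha+g)\cdot(\alpha+g)-q_\pm E,
\qquad Z_c=\{P_c=0\}\subset\C^3 .
\]
We call $Z_c$ the threshold of $c$. At a real point $(E,\alpha)$ the channel is \emph{open} if $P_c<0$ and \emph{closed} if $P_c>0$. The \emph{physical} square roots of $P_c$ are
\begin{equation}\label{eq:physical}
\kappa_c=\sqrt{P_c}\quad(c\text{ closed}),\qquad
\kappa_c=-i\sqrt{-P_c}\quad(c\text{ open}).
\end{equation}

Let $k>0$, and let $\omega\in\R^2$, $|\omega|<1$, be the horizontal part of the incident direction. Put $E=k^2$ and $\alpha=k\omega$. The total field is the solution of \eqref{eq:helmholtz} such that $e^{-i\alpha\cdot x}u$ is periodic in $x$ and, for large $|y|$,
\begin{equation}\label{eq:rayleigh}
u=\begin{cases}
e^{i\alpha\cdot x+\kappa_{0^+}y}+\sum_{g\in\Gamma}A_{g^+}e^{i(\alpha+g)\cdot x-\kappa_{g^+}y},& y>0,\\[3pt]
\sum_{g\in\Gamma}A_{g^-}e^{i(\alpha+g)\cdot x+\kappa_{g^-}y},& y<0 .
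\end{cases}
\end{equation}
By Lemma~\ref{lem:mero}, it exists and is unique for almost every $(k,\omega)$. The efficiency of an open channel $c$ is
\[
\E^q_c(k,\omega)=\frac{|\kappa_c|}{|\kappa_{0^+}|}\,|A_c|^2 .
\]
Throughout the paper, $\mathcal O$ is a fixed non-empty open subset of
\[
\{\omega\in\R^2:|\omega|^2<\min(1,q_-)\}.
\]

\subsection{Inverse Problem I: Specular intensity}
The first problem is to determine $q$ from the single function $\E^q_{0^+}=|A_{0^+}|^2$ on $(0,\infty)\times\mathcal O$.

\subsection{Inverse Problem II: All efficiencies}
The second problem is to determine $q$ from the functions $\E^q_c$, each given on the part of $(0,\infty)\times\mathcal O$ where $c$ is open.

\subsection{Main results}

\begin{theorem}[Determination from the specular intensity]\label{thm:specular}
Two admissible media satisfy $\E^{q_1}_{0^+}=\E^{q_2}_{0^+}$ almost everywhere in $(0,\infty)\times\mathcal O$ if and only if there are $\varepsilon\in\{1,-1\}$, $a\in\R^2$ and $b\in\R$ such that
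\[
q_2(x,y)=q_1(\varepsilon x+a,\,y+b)\quad\text{almost everywhere}.
\]
\end{theorem}

\begin{theorem}[Determination from all efficiencies]\label{thm:all}
Two admissible media have the same efficiencies in all open channels, almost everywhere in $(0,\infty)\times\mathcal O$, if and only if $q_2(x,y)=q_1(x+a,y+b)$ almost everywhere for some $a\in\R^2$ and $b\in\R$.
\end{theorem}

\begin{remark}
The theorems apply to relief gratings of arbitrary measurable shape, and to media that depend on only one horizontal variable. The proofs use that $q$ is real, that the known substrate differs from the upper medium, and that the frequency range is unbounded. We make no claim about absorbing media, free-standing layers, bounded frequency bands or Maxwell's equations.
\end{remark}

\section{Direct problem}\label{sec:direct}

Let $q$ be admissible. Choose $H>1$ with $q=q_\pm$ for $\pm y>H-1$, and set $\Omega=\T\times(-H,H)$. We write $v^g(y)=\int_\T v(x,y)e^{-ig\cdot x}\,dx$.

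\subsection{Meromorphic continuation of the scattering matrix}

The thresholds are smooth connected hypersurfaces of $\C^3$. They form a locally finite family, and they are pairwise distinct because $q_-\neq1$. The complement $U$ of their union is open and connected. Let $\X$ be the set of all $z=(E,\alpha,(\kappa_c)_c)$ such that
\[
(E,\alpha)\in U,\qquad \kappa_c^2=P_c(E,\alpha),\qquad
\operatorname{Re}\kappa_c>0\text{ for all but finitely many }c .
\]
On a bounded subset of $\C^3$ we have $\operatorname{Re}P_{g^\pm}>0$ for all but finitely many $g$, and the principal root of $P_{g^\pm}$ is $|g|+O(1)$. Hence $\X$ is a covering space of $U$, and so a complex manifold. We call $z$ \emph{physical} if $(E,\alpha)$ is real and \eqref{eq:physical} holds.

Let $\sigma_c:\X\to\X$ change the sign of $\kappa_c$ and nothing else. A small loop around $Z_c$, taken at a point on no other threshold, has exactly this effect. Two points of a fibre differ by finitely many signs, so $\X$ is connected. Its meromorphic functions therefore form a field $\K$. Each $\sigma_c$ acts on $\K$ by composition, as a field automorphism. For a finite set $A$ of channels we write $\sigma_A=\prod_{c\in A}\sigma_c$.

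A \emph{solution at $z$} is a function $v\in H^1(\Omega)$ such that $u=e^{i\alpha\cdot x}v$ satisfies $\Delta u+Equ=0$ in $\Omega$. Near $y=\pm H$ it has the form
\begin{equation}\label{eq:IO}
v^g(y)=I_ce^{\kappa_c|y|}+O_ce^{-\kappa_c|y|},\qquad c=g^\pm .
\end{equation}
We call $I_c$ and $O_c$ its incoming and outgoing amplitudes. We say that $z$ is \emph{regular} if the only solution with $I=0$ is $v=0$.

\begin{lemma}\label{lem:mero}
The points that are not regular form a proper analytic subset of $\X$. At a regular point, each finitely supported $I$ belongs to exactly one solution, and its outgoing amplitudes are $O_c=\sum_dS_{cd}I_d$. The functions $S_{cd}$ belong to $\K$ and are holomorphic at regular points.
\end{lemma}

\begin{proof}
Put $v_{g^\pm}=v^g(\pm H)$ and define a form on $H^1(\Omega)$ by
\[
\mathfrak a_z(v,w)=\int_\Omega\bigl[(\nabla_x+i\alpha)v\cdot(\nabla_x-i\alpha)\overline w
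+\partial_yv\,\partial_y\overline w-Eqv\overline w\bigr]+\sum_c\kappa_cv_c\overline{w_c}.
\]
Integration by parts shows that $v$ is a solution with incoming amplitudes $I$ if and only if
\begin{equation}\label{eq:weak}
\mathfrak a_z(v,w)=\sum_c2\kappa_ce^{\kappa_cH}I_c\overline{w_c}\qquad\text{for all }w\in H^1(\Omega).
\end{equation}
In that case $O_c=e^{\kappa_cH}v_c-e^{2\kappa_cH}I_c$.

The form is bounded and holomorphic in $z$. Since $\kappa_{g^\pm}-|g|$ is bounded in $g$, it is a compact perturbation of the coercive form
\[
(v,w)_{H^1}+\sum_{g,\pm}|g|\,v_{g^\pm}\overline{w_{g^\pm}} .
\]
Thus it defines a holomorphic family of Fredholm operators of index zero. Near each point, the usual finite-dimensional reduction gives a holomorphic function $\delta$ that vanishes exactly at the non-regular points and for which $\delta\,\mathfrak a_z^{-1}$ is holomorphic.

As $\X$ is connected, it remains to find one regular point. Call $z$ \emph{static} if
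\begin{equation}\label{eq:static}
E=0,\qquad\alpha\in\R^2\setminus\Gamma,\qquad
\kappa_{g^+}=\kappa_{g^-}=:\lambda_g\in\{|\alpha+g|,-|\alpha+g|\}\quad(g\in\Gamma).
\end{equation}
Any finite number of the $\lambda_g$ may be negative. At a static point every solution satisfies $v^g=I_{g^+}e^{\lambda_gy}+I_{g^-}e^{-\lambda_gy}$ on $(-H,H)$. Hence all static points are regular.
\end{proof}

A non-zero holomorphic function on a ball of $\C^3$ cannot vanish on a subset of $\R^3$ of positive measure. So almost every physical point is regular. At such a point $A_c=S_{c0^+}$.

For $m\in\Gamma$ let $\tau_m:\X\to\X$ replace $\alpha$ by $\alpha+m$ and $\kappa_{g^\pm}$ by $\kappa_{(g+m)^\pm}$. This only relabels the Fourier modes of $u$. Consequently, for $\mu,\mu'\in\{+,-\}$,
\begin{equation}\label{eq:cov}
S_{g^\mu h^{\mu'}}\circ\tau_m=S_{(g+m)^\mu(h+m)^{\mu'}},\qquad
\sigma_{g^\mu}\circ\tau_m=\tau_m\circ\sigma_{(g+m)^\mu}.
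\end{equation}

\subsection{Continuation around the thresholds}

For sets of channels $A,B$, let $S_{AB}$ be the corresponding submatrix of $S$.

\begin{lemma}\label{lem:flip}
For every finite set $A$ of channels, $\det S_{AA}\neq0$ in $\K$. If $c,d\notin A$, then
\begin{equation}\label{eq:flip}
\sigma_AS_{cd}=S_{cd}-S_{cA}S_{AA}^{-1}S_{Ad}.
\end{equation}
In particular, $\sigma_AS_{cc}=\det S_{A\cup\{c\},A\cup\{c\}}/\det S_{AA}$.
\end{lemma}

\begin{proof}
Take $z$ such that both $z$ and $\sigma_Az$ are regular. The two points have the same solutions. By \eqref{eq:IO}, passing from one to the other exchanges $I_{c'}$ and $O_{c'}$ for $c'\in A$.

Suppose that $S_{AA}(z)\xi=0$. The solution at $z$ with incoming amplitudes $\xi$, supported in $A$, has no incoming amplitudes at $\sigma_Az$. It is therefore zero, and $\xi=0$.

Now take the solution at $z$ with $I_d=1$, $I_A=-S_{AA}^{-1}S_{Ad}$ and no other incoming amplitudes. It has $O_A=0$. Hence its only incoming amplitude at $\sigma_Az$ is $I_d=1$, and computing $O_c$ gives \eqref{eq:flip}. The last assertion is the Schur determinant formula.
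\end{proof}

\subsection{The static limit}

Define
\begin{align*}
L_m(s)&=\int_\R q^m(y)e^{sy}\,dy,\qquad m\in\Gamma\setminus\{0\},\\
L_0(s)&=\int_{-H}^H(q^0(y)-1)e^{sy}\,dy+(q_--1)\frac{e^{-sH}}{s}.
\end{align*}
For $m\neq0$ the function $L_m$ is entire of exponential type. The function $L_0$ equals $\int_\R(q^0-1)e^{sy}\,dy$ for $\operatorname{Re}s>0$, and it has a simple pole at $0$ with residue $q_--1\neq0$. Since $q$ is real, $L_{-m}(s)=\overline{L_m(s)}$ for real $s$. The family $(L_m)$ determines $q$, and the medium $q(\varepsilon x+a,y+b)$ has the family
\begin{equation}\label{eq:Ltransform}
e^{i\varepsilon m\cdot a-bs}L_{\varepsilon m}(s).
\end{equation}

\begin{lemma}\label{lem:born}
Start from a static point and vary $E$, keeping $\alpha$ fixed. Then $S_{g^+g^-}$ and $S_{g^-g^+}$ equal $1+O(E)$. All other entries satisfy
\begin{equation}\label{eq:born}
S_{g^\mu h^{\mu'}}=\frac{E}{2\lambda_g}L_{g-h}(\mu\lambda_g+\mu'\lambda_h)+O(E^2).
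\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be the solution whose only incoming amplitude is $I_{h^{\mu'}}=1$. It is holomorphic in $E$, and at $E=0$ it equals $e^{ih\cdot x+\mu'\lambda_hy}$. This gives the values of all entries at $E=0$.

Let $\mu=+$ and $h^{\mu'}\neq g^-$. Write $\kappa=\kappa_{g^+}$ and $\kappa'=\kappa_{g^-}$. Multiply the equation
\[
(v^g)''-\kappa^2v^g=-E\,((q-1)v)^g
\]
by $e^{\kappa y}$ and integrate. Using \eqref{eq:IO} and $I_{g^-}=0$, we obtain
\[
2\kappa\,O_{g^+}=E\int_{-H}^H((q-1)v)^ge^{\kappa y}\,dy+(\kappa-\kappa')e^{-(\kappa+\kappa')H}O_{g^-}.
\]
Since $\kappa^2-\kappa'^2=(q_--1)E$, we have $\kappa-\kappa'=(q_--1)E/(2\lambda_g)+O(E^2)$. Moreover, $O_{g^-}=O(E)$ if $h\neq g$, and $O_{g^-}=1+O(E)$ if $h^{\mu'}=g^+$. This proves \eqref{eq:born} for $\mu=+$.

For $\mu=-$ we reverse $y$ and exchange the roles of $q_+$ and $q_-$. The diagonal entry then takes the stated form because
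\[
\int_{-H}^H(q^0-q_-)e^{sy}\,dy+(q_--1)\frac{e^{sH}}{s}=L_0(s).\qedhere
\]
\end{proof}

We shall often pass from an identity in $\K$ to its static limit. This is legitimate because, after clearing denominators, each such identity is polynomial in the entries of $S$, and these are holomorphic near static points. Two elementary facts will be used along with it.
\begin{itemize}
\item If $g\neq h$, the pairs $(|\alpha+g|,|\alpha+h|)$ fill a set with non-empty interior in $\R^2$.
\item If $L_{g-h}\not\equiv0$ and $g\ne h$, then $L_{g-h}(\lambda_g\pm\lambda_h)\neq0$ for almost every $\alpha$. Likewise $L_0(\pm2\lambda_g)\neq0$ for almost every $\alpha$.
\end{itemize}

\subsection{Invariance of the data}

\begin{lemma}\label{lem:invariance}
Translations of $q$ preserve all efficiencies. The half-turn $q(x,y)\mapsto q(-x,y)$ preserves $\E^q_{0^+}$.
\end{lemma}

\begin{proof}
A translation by $(a,b)$ multiplies $A_{g^\pm}$ by $\exp(ig\cdot a-\kappa_{0^+}b\mp\kappa_{g^\pm}b)$. This has modulus one if $g^\pm$ is open.

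Let $u$ and $\tilde u$ be the total fields of $q$ for $\omega$ and $-\omega$, with specular amplitudes $r$ and $\tilde r$. The vector field $u\nabla\tilde u-\tilde u\nabla u$ is periodic and divergence free. By \eqref{eq:rayleigh}, its flux is zero through $y=-H$ and $2\kappa_{0^+}(r-\tilde r)$ through $y=H$. Hence $r=\tilde r$. Finally, $\tilde u(-x,y)$ is the total field of $q(-x,y)$ for $\omega$.
\end{proof}

This proves the ``if'' parts of both theorems.

\section{The specular inverse problem}\label{sec:specular}

In this section and the next, $q_1$ and $q_2$ are admissible media with the same specular efficiency almost everywhere in $(0,\infty)\times\mathcal O$. Their scattering matrices and Laplace transforms are denoted by $S^{(j)}$ and $L^{(j)}_m$. In subscripts of $S$, $\sigma$ and $Z$ we abbreviate the upper channel $g^+$ to $g$.

\subsection{Recovery of the principal minors}

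The measurements cover the open set
\[
\D=\{(k^2,k\omega):k>0,\ \omega\in\mathcal O\}\subset\R^3 .
\]
For $g\neq0$ and $\omega\in\mathcal O$, the polynomial
\[
P_{g^\pm}(k^2,k\omega)=|g|^2+2k\,\omega\cdot g-(q_\pm-|\omega|^2)k^2
\]
has exactly one positive root. The channel $g^\pm$ is closed below this root and open above it. Thus $Z_{g^\pm}\cap\D$ is a non-empty open subset of the real graph $E=|\alpha+g|^2/q_\pm$. For any other channel $c'$, the restriction of $P_{c'}$ to this graph is a non-zero polynomial in $\alpha$. Hence the points lying on no other threshold are dense in $Z_{g^\pm}\cap\D$. The channels $0^\pm$ are open throughout $\D$.

\begin{lemma}[The four phases]\label{lem:four}
Let $c$ and $d$ be channels such that $d$ is open at some point of $Z_c\cap\D$. Assume that $S^{(1)}_{d0}\neq0$ in $\K$, and that $\E^{q_1}_d=\E^{q_2}_d$ almost everywhere on the part of $\D$ where $d$ is open. Then $\Phi=S^{(2)}_{d0}/S^{(1)}_{d0}$ is non-zero and satisfies $\sigma_c\Phi=\Phi$.
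\end{lemma}

\begin{proof}
Write $c=g^\pm$. Choose $(E_0,\alpha_0)\in Z_c\cap\D$, on no other threshold, at which $d$ is open. For $(\kappa,\alpha)$ in a small polydisc $B$ centred at $(0,\alpha_0)$, put
\[
E=\bigl((\alpha+g)\cdot(\alpha+g)-\kappa^2\bigr)/q_\pm,\qquad\kappa_c=\kappa .
\]
Continue the other roots holomorphically from their physical values at $(E_0,\alpha_0)$. This identifies $B\setminus\{\kappa=0\}$ with an open subset of $\X$, on which $\sigma_c$ acts by $\kappa\mapsto-\kappa$. Both sides of \eqref{eq:weak} are holomorphic on all of $B$, and the form is Fredholm there. Hence $\Phi$ is meromorphic on $B$.

For real $\alpha$ and small $t>0$, the points $\kappa=t$ and $\kappa=-it$ are both physical and lie over $\D$. So $|\Phi|=1$ at almost all of them. Set $\Phi^\dagger(\kappa,\alpha)=\overline{\Phi(\overline\kappa,\overline\alpha)}$. The two families of points give, respectively,
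\[
\Phi(\kappa,\alpha)\,\Phi^\dagger(\kappa,\alpha)=1,\qquad
\Phi(\kappa,\alpha)\,\Phi^\dagger(-\kappa,\alpha)=1 .
\]
By analytic continuation both identities hold on $B$. Therefore $\Phi^\dagger$ is even in $\kappa$, and so is $\Phi$. Since $\X$ is connected, $\sigma_c\Phi=\Phi$ everywhere.
\end{proof}

By Lemma~\ref{lem:flip}, $S^{(j)}_{gg}\neq0$ in $\K$. We define the normalized reflection matrices
\[
M^{(j)}_{gh}=S^{(j)}_{gh}/S^{(j)}_{gg},\qquad g,h\in\Gamma .
\]
By Lemma~\ref{lem:born}, their static limits are, for almost every $\alpha$,
\begin{equation}\label{eq:Mlimit}
\lim_{E\to0}M^{(j)}_{gh}=\frac{L^{(j)}_{g-h}(\lambda_g+\lambda_h)}{L^{(j)}_0(2\lambda_g)} .
\end{equation}

\begin{proposition}\label{prop:minors}
The quotient $\Phi_g=S^{(2)}_{gg}/S^{(1)}_{gg}$ is invariant under $\sigma_{h^+}$ and $\sigma_{h^-}$ for every $h\neq g$. Moreover, $\det M^{(1)}_{AA}=\det M^{(2)}_{AA}$ for every finite $A\subset\Gamma$.
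\end{proposition}

\begin{proof}
For $g=0$ the first claim is Lemma~\ref{lem:four} with $d=0^+$. The general case follows from \eqref{eq:cov}.

If $g\notin A$, then $\sigma_AS^{(2)}_{gg}=\Phi_g\,\sigma_AS^{(1)}_{gg}$. By Lemma~\ref{lem:flip}, adding $g$ to $A$ therefore multiplies the quotient $\det S^{(2)}_{AA}/\det S^{(1)}_{AA}$ by $\Phi_g$. By induction this quotient equals $\prod_{g\in A}\Phi_g$, which is the second claim.
\end{proof}

\subsection{Recovery of the mean profile}

\begin{lemma}\label{lem:mean}
The set $\Sigma=\{m\in\Gamma\setminus\{0\}:L^{(j)}_m\not\equiv0\}$ is the same for $j=1,2$. If $\Sigma\neq\varnothing$, then after a vertical translation of $q_2$ we have
\begin{equation}\label{eq:normal}
L^{(2)}_0=L^{(1)}_0,\qquad |L^{(2)}_m(s)|=|L^{(1)}_m(s)|\quad(m\neq0,\ s\in\R).
\end{equation}
\end{lemma}

\begin{proof}
The minors of order two show that $M^{(j)}_{0m}M^{(j)}_{m0}$ does not depend on $j$. By \eqref{eq:Mlimit} and analytic continuation, neither does
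\begin{equation}\label{eq:two}
\frac{L^{(j)}_m(s+t)\,L^{(j)}_{-m}(s+t)}{L^{(j)}_0(2s)\,L^{(j)}_0(2t)},\qquad(s,t)\in\C^2 .
\end{equation}
This proves the first assertion.

Let $\varphi=L^{(2)}_0/L^{(1)}_0$. Taking $m\in\Sigma$ in \eqref{eq:two}, we see that $\varphi(2s)\varphi(2t)$ is a function of $s+t$. Hence $\varphi'/\varphi$ is constant. The residues of $L_0^{(j)}$ at $0$ agree and $\varphi$ is real on $\R$, so $\varphi(s)=e^{bs}$ with $b\in\R$. By \eqref{eq:Ltransform} and Lemma~\ref{lem:invariance}, we may translate $q_2$ so that $b=0$ without changing any efficiency. Now \eqref{eq:two} gives the rest of \eqref{eq:normal}.
\end{proof}

The set $\Sigma$ is symmetric. We call the media \emph{stratified} if $\Sigma=\varnothing$ and \emph{sinusoidal} if $\Sigma=\{m,-m\}$. Whenever $\Sigma\neq\varnothing$, we assume from now on that \eqref{eq:normal} holds.

\subsection{Stratified and sinusoidal media}

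Stratified media do not couple to the other orders, so the thresholds carry no information about them. We use the conservation of flux instead.

\begin{lemma}\label{lem:stratified}
If $\Sigma=\varnothing$, then $q_2(y)=q_1(y+b)$ for some $b\in\R$.
\end{lemma}

\begin{proof}
We regard $\kappa=(\kappa_+,\kappa_-)=(\kappa_{0^+},\kappa_{0^-})$ as independent variables, so that $E=(\kappa_+^2-\kappa_-^2)/(q_--1)$. Let $f_j$ solve
\[
f_j''=\bigl(\kappa_+^2-E(q_j-1)\bigr)f_j,\qquad f_j=e^{\kappa_-y}\quad\text{for }y\le-H .
\]
The function $J_j(\kappa)=e^{-\kappa_+H}(f_j'(H)+\kappa_+f_j(H))$ is entire on $\C^2$ and real on $\R^2$. By \eqref{eq:IO},
\begin{equation}\label{eq:jost}
S^{(j)}_{00}=-J_j(-\kappa_+,\kappa_-)/J_j(\kappa_+,\kappa_-).
\end{equation}
We have $J_j=0$ if $\kappa_-=-\kappa_+$, and $J_j=2\kappa_+$ if $\kappa_-=\kappa_+$. Thus $J_j=(\kappa_++\kappa_-)F_j$ with $F_j$ entire and $F_j(0)=1$.

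At physical points over $\D$, the constancy of $\operatorname{Im}(\overline{f_j}f_j')$ gives
\[
1-|S^{(j)}_{00}|^2=4|\kappa_+\kappa_-|/|J_j|^2 .
\]
So $|F_1|=|F_2|$ on an open subset of $(i\R)^2$, and therefore
\begin{equation}\label{eq:FF}
F_1(\kappa)F_1(-\kappa)=F_2(\kappa)F_2(-\kappa)\quad\text{on }\C^2 .
\end{equation}

Take any $\tau$ with $q_1+\tau\geq1$ and $q_2+\tau\geq1$. Put $\nu_\pm=\sqrt{q_\pm+\tau}$ and restrict to the line $\kappa=p\nu$, $p\in\C$. There the equation reads $f_j''=p^2(q_j+\tau)f_j$, and $F_j(p\nu)$ is of exponential type in $p$. If $J_j(p\nu)=0$ with $p\neq0$, integration by parts gives
\[
\frac1p\int_{-H}^H|f_j'|^2+p\int_{-H}^H(q_j+\tau)|f_j|^2+\nu_+|f_j(H)|^2+\nu_-|f_j(-H)|^2=0 .
\]
Since $f_j(-H)\neq0$, this forces $\operatorname{Re}p<0$. By \eqref{eq:FF}, the functions $F_1(p\nu)$ and $F_2(p\nu)$ then have the same zeros, with multiplicities. By Hadamard's factorization theorem their quotient is $e^{\gamma p}$ for some $\gamma=\gamma(\tau)$.

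The function $\log(F_2/F_1)$ is holomorphic near $0\in\C^2$, and we have shown that it is linear on each of these lines. There are infinitely many such lines because $q_-\neq1$. Hence its homogeneous Taylor terms of degree at least two vanish. It follows that $F_2=e^{b\kappa_++b'\kappa_-}F_1$ with real $b,b'$. By \eqref{eq:jost}, $S^{(2)}_{00}=e^{-2b\kappa_+}S^{(1)}_{00}$. Lemma~\ref{lem:born} now gives $L^{(2)}_0(s)=e^{-bs}L^{(1)}_0(s)$, and we conclude by \eqref{eq:Ltransform}.
\end{proof}

\begin{lemma}\label{lem:sinusoidal}
If $\Sigma=\{m,-m\}$, then $q_2(x,y)=q_1(\varepsilon x+a,y)$ for some $\varepsilon\in\{1,-1\}$ and $a\in\R^2$.
\end{lemma}

\begin{proof}
Let $A=\{m^+,m^-\}$. By Proposition~\ref{prop:minors}, the quotient $\sigma_AS^{(j)}_{00}/S^{(j)}_{00}$ does not depend on $j$. Near a static point,
\[
S^{(j)}_{AA}=\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(E).
\]
With $s=\lambda_0+\lambda_m$ and $t=\lambda_0-\lambda_m$, Lemmas~\ref{lem:flip} and~\ref{lem:born} give
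\[
1-\frac{\sigma_AS^{(j)}_{00}}{S^{(j)}_{00}}
=\frac{E}{2\lambda_m}\,
\frac{L^{(j)}_{-m}(s)L^{(j)}_m(t)+L^{(j)}_{-m}(t)L^{(j)}_m(s)}{L^{(j)}_0(2\lambda_0)}+O(E^2).
\]
By \eqref{eq:normal} and analyticity, $\operatorname{Re}\bigl(L^{(j)}_m(s)\overline{L^{(j)}_m(t)}\bigr)$ is independent of $j$ for all real $s,t$.

Thus the two families $(L^{(j)}_m(s))_{s\in\R}$ of vectors in $\C=\R^2$ have the same inner products. They differ by an orthogonal map of the plane, so $L^{(2)}_m=e^{i\theta}L^{(1)}_{\varepsilon m}$ for some $\theta\in\R$ and $\varepsilon\in\{1,-1\}$. Choose $a$ with $\varepsilon m\cdot a=\theta$ and use \eqref{eq:Ltransform}.
\end{proof}

\subsection{General media}

In this subsection $\Sigma$ has more than two elements. Let $\Gamma_0$ be the group generated by $\Sigma$. Let $\mathcal G$ be the connected graph on $\Gamma_0$ in which $g$ and $h$ are adjacent when $g-h\in\Sigma$.

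The graph $\mathcal G$ remains connected when any one vertex is removed. To see this, we may assume that the vertex is $0$. Two neighbours $m,m'$ of $0$ with $m'\neq\pm m$ are joined through $m+m'\neq0$. The neighbours $m$ and $-m$ are then joined through a third neighbour.

The static limit of $S^{(j)}$ may have many vanishing entries. The next lemma shows that the exact matrix has no such degeneracy.

\begin{lemma}\label{lem:nocut}
Let $S$ be $S^{(1)}$ or $S^{(2)}$. The following hold in $\K$.
\begin{enumerate}
\item[(i)] $S_{gh}\neq0$ for all $g,h\in\Gamma_0$.
\item[(ii)] $S_{gh}S_{g'h'}\neq S_{gh'}S_{g'h}$ for all distinct $g,g',h,h'\in\Gamma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $g=h$ or $g-h\in\Sigma$, this follows from Lemma~\ref{lem:born}. We continue by induction on the distance in $\mathcal G$. Let $n$ be an interior vertex of a shortest path from $g$ to $h$, so that $S_{gn}S_{nh}\neq0$. If $S_{gh}=0$, then also $\sigma_nS_{gh}=0$. But \eqref{eq:flip} gives $\sigma_nS_{gh}=-S_{gn}S_{nh}/S_{nn}\neq0$.

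(ii) Suppose the claim fails. Then there are disjoint finite sets $A,B\subset\Gamma_0$, each with at least two elements, such that $S_{AB}=\xi\eta^T$ has rank one. Let $n\in\Gamma_0\setminus(A\cup B)$. Since $\sigma_n$ is a field automorphism, the matrix
\[
\sigma_nS_{AB}=\xi\eta^T-S_{An}S_{nB}/S_{nn}
\]
also has rank one. This is possible only if the column $S_{An}$ is proportional to $\xi$, or the row $S_{nB}$ is proportional to $\eta^T$. So $n$ can be added to $B$ or to $A$ without increasing the rank. Enumerating $\Gamma_0$, we arrive at a partition $\Gamma_0=A\cup B$ for which all minors of order two of $S_{AB}$ vanish.

There are two disjoint edges of $\mathcal G$ between $A$ and $B$. Otherwise all edges between $A$ and $B$ would share a vertex, and removing it would disconnect $\mathcal G$. Denote the two edges by $gh$ and $g'h'$, with $g,g'\in A$. By Lemma~\ref{lem:born}, at every static point
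\begin{equation}\label{eq:cut}
L_{g-h}(\lambda_g+\lambda_h)\,L_{g'-h'}(\lambda_{g'}+\lambda_{h'})
=L_{g-h'}(\lambda_g+\lambda_{h'})\,L_{g'-h}(\lambda_{g'}+\lambda_h).
\end{equation}

Fix $\alpha$, $\lambda_{g'}$ and $\lambda_{h'}$, and vary the signs of $\lambda_g$ and $\lambda_h$. The product of the right-hand sides of \eqref{eq:cut} for the signs $(+,+)$ and $(-,-)$ equals the product for $(+,-)$ and $(-,+)$. The second factor on the left is non-zero for almost every $\alpha$. Hence, with $m=g-h$,
\[
L_m(s)L_m(-s)=L_m(t)L_m(-t),\qquad s=\lambda_g+\lambda_h,\quad t=\lambda_g-\lambda_h .
\]
The pairs $(s,t)$ fill an open set, so $L_m(s)L_m(-s)$ is constant. By the Riemann--Lebesgue lemma on the imaginary axis, the constant is zero. Thus $L_m\equiv0$, which contradicts $m\in\Sigma$.
\end{proof}

A \emph{cycle} is a sequence $C=(g_1,\dots,g_n)$ of $n\geq3$ distinct indices. For a matrix $M$ we put
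\[
M(C)=M_{g_1g_2}M_{g_2g_3}\cdots M_{g_ng_1}.
\]
We write $C^{1}=C$, and $C^{-1}$ for the reversed cycle.

\begin{proposition}\label{prop:cycles}
Let $\varepsilon\in\{1,-1\}$, and assume that $M^{(2)}(C)=M^{(1)}(C^\varepsilon)$ for every cycle $C$ in $\Gamma_0$. Then $q_2(x,y)=q_1(\varepsilon x+a,y)$ for some $a\in\R^2$.
\end{proposition}

\begin{proof}
For $m\in\Sigma$ let $\varphi_m=L^{(2)}_m/L^{(1)}_{\varepsilon m}$. By \eqref{eq:normal}, this meromorphic function has modulus one on $\R$. In particular it has no real zeros or poles, and $\varphi_{-m}=1/\varphi_m$.

Let $(g_1,\dots,g_n)$ be a cycle along edges of $\mathcal G$, and put $g_{n+1}=g_1$. By \eqref{eq:Mlimit}, \eqref{eq:normal} and continuity,
\begin{equation}\label{eq:cocycle}
\prod_{i=1}^n\varphi_{g_i-g_{i+1}}(\lambda_{g_i}+\lambda_{g_{i+1}})=1
\end{equation}
at every static point.

Fix $m\in\Sigma$. Since $\mathcal G\setminus\{0\}$ is connected, there is such a cycle beginning with $m,0,-m$. Only its first two factors in \eqref{eq:cocycle} depend on $\lambda_0$. Changing the sign of $\lambda_0$ therefore gives
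\[
\varphi_m(u+\lambda)\,\varphi_m(v+\lambda)=\varphi_m(u-\lambda)\,\varphi_m(v-\lambda),
\]
where $(u,v,\lambda)=(|\alpha+m|,|\alpha-m|,|\alpha|)$. These points fill an open subset of the real quadric $u^2+v^2=2\lambda^2+2|m|^2$. By Lemma~\ref{lem:functional}, $\varphi_m$ is constant.

Every closed walk in $\mathcal G$ decomposes into cycles and edges traversed back and forth. So \eqref{eq:cocycle} shows that $\varphi_{m_1}\cdots\varphi_{m_n}=1$ whenever $m_i\in\Sigma$ and $m_1+\dots+m_n=0$. Hence $m\mapsto\varphi_m$ extends to a unitary character of $\Gamma_0$. Since $\Gamma_0$ is a discrete subgroup of $\R^2$, this character equals $e^{i\varepsilon m\cdot a}$ for some $a\in\R^2$. Thus $L^{(2)}_m=e^{i\varepsilon m\cdot a}L^{(1)}_{\varepsilon m}$ for all $m\in\Gamma$, and we conclude by \eqref{eq:Ltransform}.
\end{proof}

\subsection{Determination from the specular intensity}

\begin{proof}[Proof of Theorem~\ref{thm:specular}]
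In view of Lemma~\ref{lem:invariance}, only uniqueness remains. Stratified media are covered by Lemma~\ref{lem:stratified}. Otherwise we translate $q_2$ vertically as in Lemma~\ref{lem:mean}. Sinusoidal media are then covered by Lemma~\ref{lem:sinusoidal}.

In the remaining case, consider $M^{(1)}$ and $M^{(2)}$ as matrices over $\K$ indexed by $\Gamma_0$. They have the same principal minors by Proposition~\ref{prop:minors}. By Lemma~\ref{lem:nocut}, they satisfy the other hypotheses of Lemma~\ref{lem:minors}. That lemma provides the sign $\varepsilon$ required in Proposition~\ref{prop:cycles}, which completes the proof.
\end{proof}

\section{The inverse problem with all efficiencies}\label{sec:all}

The non-specular orders fix the orientation of the cycles, and this removes the half-turn.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Assume that all efficiencies agree. Stratified media are covered by Lemma~\ref{lem:stratified}, so let $\Sigma\neq\varnothing$ and assume \eqref{eq:normal}.

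Consider two distinct channels, neither equal to $0^\pm$. For some $\omega\in\mathcal O$ they open at different frequencies. Call the earlier one $d$ and the later one $c$. Then $d$ is open at a point of $Z_c\cap\D$. If $S^{(1)}_{d0}\neq0$, Lemma~\ref{lem:four} and \eqref{eq:flip} show that
\begin{equation}\label{eq:triple}
1-\frac{\sigma_cS^{(j)}_{d0}}{S^{(j)}_{d0}}=\frac{S^{(j)}_{dc}\,S^{(j)}_{c0}}{S^{(j)}_{cc}\,S^{(j)}_{d0}}
\quad\text{does not depend on }j .
\end{equation}

Suppose first that $\Sigma=\{m,-m\}$. We apply \eqref{eq:triple} to the pair $m^+,m^-$, so that $d=m^\mu$ and $c=m^{-\mu}$ for some sign $\mu$. By Lemma~\ref{lem:born}, $S^{(1)}_{d0}\neq0$, and near a static point the right-hand side of \eqref{eq:triple} equals
\[
\frac{2\lambda_m}{E}\,
\frac{L^{(j)}_m(\lambda_0-\mu\lambda_m)}{L^{(j)}_0(-2\mu\lambda_m)\,L^{(j)}_m(\lambda_0+\mu\lambda_m)}\,(1+O(E)).
\]
Hence $L^{(2)}_m/L^{(1)}_m$ takes the same value at $\lambda_0+\lambda_m$ and at $\lambda_0-\lambda_m$. It is therefore constant, and of modulus one by \eqref{eq:normal}. By \eqref{eq:Ltransform}, $q_2$ is a translate of $q_1$.

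Suppose now that $\Sigma$ has more than two elements. For $g,h\in\Gamma_0$ set $\phi_{gh}=M^{(2)}_{gh}/M^{(1)}_{gh}$, which is well defined by Lemma~\ref{lem:nocut}. Proposition~\ref{prop:minors} gives $\phi_{gh}\phi_{hg}=1$. Apply \eqref{eq:triple} to the upper channels of two distinct non-zero points of $\Gamma_0$. With $d=g^+$ and $c=h^+$, its right-hand side is $M^{(j)}_{gh}M^{(j)}_{h0}/M^{(j)}_{g0}$. Thus
\[
\phi_{gh}=\phi_{g0}/\phi_{h0}.
\]
This relation is unchanged when $g$ and $h$ are exchanged, and it is trivial if $g=0$ or $h=0$. So it holds for all $g,h\in\Gamma_0$, and $M^{(2)}(C)=M^{(1)}(C)$ for every cycle $C$. Proposition~\ref{prop:cycles} applies with $\varepsilon=1$.

The converse is contained in Lemma~\ref{lem:invariance}.
\end{proof}

\appendix
\section{Auxiliary results}

The first lemma is a variant of the theorems in \cite{HL,Loewy,Mantelos}.

\begin{lemma}\label{lem:minors}
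Let $a$ and $b$ be matrices over a field, indexed by the same possibly infinite set, with all entries non-zero. Assume that they have the same principal minors of order at most four, and that $a_{gh}a_{g'h'}\neq a_{gh'}a_{g'h}$ for all distinct $g,g',h,h'$. Then there is $\varepsilon\in\{1,-1\}$ such that $b(C)=a(C^\varepsilon)$ for every cycle $C$.
\end{lemma}

\begin{proof}
Expanding the minors of orders one to four in turn, we find that $b_{gg}=a_{gg}$ and $b_{gh}b_{hg}=a_{gh}a_{hg}$. We also find that on any set of three or four indices, the sum of the products over all oriented cycles through the whole set is the same for $a$ and $b$.

Put $\phi_{gh}=b_{gh}/a_{gh}$ and $\psi_{gh}=b_{gh}/a_{hg}$. Then $\phi_{gh}\phi_{hg}=\psi_{gh}\psi_{hg}=1$. For a triangle $T$, the pairs $b(T),b(T^{-1})$ and $a(T),a(T^{-1})$ have the same sum and the same product. Hence $\phi(T)=1$ or $\psi(T)=1$.

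\textbf{Four indices.}
We claim that on any four indices either $\phi(T)=1$ for all four triangles, or $\psi(T)=1$ for all four. With suitable orientations the product of the four values $\phi(T)$ is $1$. So the number of triangles with $\phi(T)\neq1$ is not one, and the same holds for $\psi$. If the claim fails, we can therefore label the indices so that
\[
\phi=1\neq\psi\ \text{ on }123\text{ and }124,\qquad
\psi=1\neq\phi\ \text{ on }134\text{ and }234 .
\]
Conjugating $b$ by a diagonal matrix changes no cycle product. We may thus assume that $\phi_{12}=\phi_{13}=\phi_{14}=1$. Then $\phi_{23}=\phi_{24}=1$, and $\gamma:=\phi_{34}\neq1$. The relations $\psi(134)=\psi(234)=1$ read
\begin{equation}\label{eq:A1}
\gamma\,a_{13}a_{34}a_{41}=a_{31}a_{43}a_{14},\qquad
\gamma\,a_{23}a_{34}a_{42}=a_{32}a_{43}a_{24}.
\end{equation}
In the sum over cycles of length four, only the cycles using the edge $34$ differ for $a$ and $b$. After division by $\gamma-1$, equality of the two sums gives
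\[
\gamma\,a_{34}(a_{41}a_{12}a_{23}+a_{42}a_{21}a_{13})
=a_{43}(a_{32}a_{21}a_{14}+a_{31}a_{12}a_{24}).
\]
Eliminating $\gamma$ by \eqref{eq:A1}, we obtain
\[
(a_{12}a_{23}a_{31}-a_{21}a_{32}a_{13})(a_{14}a_{23}-a_{13}a_{24})=0 .
\]
The first factor is non-zero because $\phi(123)\neq\psi(123)$, and the second is non-zero by hypothesis. This contradiction proves the claim.

\textbf{All indices.}
Fix an index $o$. Call a pair $\{g,h\}$ of other indices red if $\phi(ogh)\neq1$, and blue if $\psi(ogh)\neq1$. If no pair is red, then $\phi_{gh}=\phi_{go}/\phi_{ho}$ for all $g\neq h$, and the lemma holds with $\varepsilon=1$. If no pair is blue, it holds with $\varepsilon=-1$.

Suppose that $\{g,h\}$ is red and $\{g',h'\}$ is blue. No pair has both colours, and by the claim a red pair and a blue pair cannot share an index. So $g,h,g',h'$ are distinct, and the four pairs joining $\{g,h\}$ to $\{g',h'\}$ are neither red nor blue. Consequently
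\[
\phi(ghg')=\phi(ogh)\,\phi(ohg')\,\phi(og'g)\neq1,
\]
and in the same way $\psi(g'h'g)\neq1$. This contradicts the claim for $\{g,h,g',h'\}$.
\end{proof}

\begin{lemma}\label{lem:functional}
Let $\ell>0$. Let $\varphi$ be a quotient of two non-zero entire functions of exponential type, with no real zeros or poles. Assume that
\begin{equation}\label{eq:A2}
\varphi(u+\lambda)\,\varphi(v+\lambda)=\varphi(u-\lambda)\,\varphi(v-\lambda)
\end{equation}
on a non-empty open subset of the real quadric $u^2+v^2=2\lambda^2+2\ell^2$. Then $\varphi$ is constant.
\end{lemma}

\begin{proof}
The complex quadric $Q$ with the same equation is a connected complex manifold. By analytic continuation, \eqref{eq:A2} holds on $Q$.

Suppose that $s_0$ is a zero or a pole of $\varphi$. It is not real, so $\gamma=2(\ell^2-s_0^2)\neq0$. The section of $Q$ by the plane $u+\lambda=s_0$ is the conic
\[
(v+\lambda+s_0)(v-\lambda-s_0)=\gamma .
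\]
It is parametrized by $w=v+\lambda+s_0\in\C\setminus\{0\}$, and on it
\[
v+\lambda=w-s_0,\qquad v-\lambda=s_0+\gamma/w,\qquad u-\lambda=3s_0-w+\gamma/w .
\]
These three functions of $w$ are non-constant. Hence there is a point of the conic at which none of their values is a zero or a pole of $\varphi$. By \eqref{eq:A2}, $\varphi(u+\lambda)$ is bounded and bounded away from zero on $Q$ near this point. This is impossible, since $u+\lambda$ is non-constant on $Q$ and equals $s_0$ there.

Thus $\varphi$ has no zeros or poles. By Hadamard's factorization theorem, $\varphi(s)=e^{c_0+c_1s}$. Now \eqref{eq:A2} gives $e^{4c_1\lambda}=1$ on $Q$, so $c_1=0$.
\end{proof}

\end{document}
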